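\documentclass[11pt]{amsart}

\usepackage[left=1in, right=1in, top=1.2in, bottom=1.2in]{geometry}
\usepackage{microtype, mathtools, amssymb}
\usepackage[colorlinks=true, linkcolor=red, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\calR}{\mathcal{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}

\title{A short proof that o-minimal open core is not elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The open core of an ordered structure is the reduct generated by its definable open sets.
Block Gorman and Elbaz Saban showed that o-minimality of the open core can be lost in an elementary extension.
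We give a short proof of their theorem, using an expansion of $(\Q,<)$ by an equivalence relation with finite classes.
One back-and-forth argument shows that this expansion defines no new open sets, without any description of its other definable sets.
\end{abstract}

\maketitle

\section{Introduction}

Open cores were introduced by Miller and Speissegger in \cite{MS99} to isolate the part of an ordered structure that its topology can detect.
Dolich, Miller, and Steinhorn studied the structures whose open core is o-minimal in \cite{DMS10}.
Since o-minimality itself is preserved under elementary equivalence \cite{KPS86}, their work raised the question of whether the same is true of this weaker property.
Block Gorman and Elbaz Saban recently gave a negative answer in \cite{BE26}, and our purpose is to simplify its proof.

Let $\calM=(M,<,\ldots)$ expand a dense linear order without endpoints.
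``Definable'' will always allow parameters.
The \textbf{open core} $\calM^{\circ}$ is the structure on $M$ with a predicate for each open subset of $M^n$, $n\geq 1$, that is definable in $\calM$.
It is \textbf{o-minimal} if each subset of $M$ that it defines is a finite union of points and intervals.
Two structures on $M$ are \textbf{interdefinable} if they have the same definable sets.
We prove the theorem of \cite{BE26} in the following form.

\begin{thm}\label{Main}
There is an equivalence relation $E$ on $\Q$ such that the open core of $(\Q,<,E)$ is interdefinable with $(\Q,<)$, while the open core of some elementary extension of $(\Q,<,E)$ is not o-minimal.
Hence having o-minimal open core is not an elementary property.
\end{thm}

The plan of violating uniform finiteness by a densely distributed family of finite sets, and then applying compactness, is taken from \cite{BE26}.
The difficulty is to compute the open core.
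In \cite{BE26}, negative rationals code finite sets of positive rationals.
An induction on formulas gives a normal form relative to the weak monadic second order theory of $(\Q_{>0},<)$.
Interiors of definable sets are then computed from this normal form and a stable embeddedness theorem of Tressl, separately for each pattern of signs.

Our proof needs none of these steps.
It rests on the observation that a finite increasing map can be made to respect $E$ by an arbitrarily small perturbation (Lemma~\ref{lem:perturb}).
We use this once to build automorphisms, and once more to move a tuple into a given open set.
The principle that density of orbits prevents new open sets is that of Boxall and Hieronymi \cite[Theorem~2.2]{BH12}.
Their theorem concerns saturated structures, so we do not apply it, and argue directly instead.
Besides compactness and the classical back-and-forth method, we use only the three basic facts about $(\Q,<)$ recalled below.

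Two closing remarks, which are not needed for the proof, show that $E$ can be realized as Galois conjugacy of real algebraic numbers, and that the method also handles the original example of \cite{BE26}.

\section{Preliminaries}

\subsection{The order on $\Q$}

Intervals are open and non-empty, and ``increasing'' means strictly increasing.
Given a finite set $C\subseteq\Q$, we say that $\bar a,\bar b\in\Q^n$ lie in the same \textbf{order cell over $C$} if
\[
c\mapsto c\quad(c\in C),\qquad a_i\mapsto b_i\quad(1\leq i\leq n)
\]
is a well-defined increasing map.
We use the following standard facts.
\begin{itemize}
\item An increasing map from a finite subset of $\Q$ into $\Q$ extends to an increasing map on any larger finite subset.
\item There are finitely many order cells over $C$ in $\Q^n$. Each is definable in $(\Q,<)$ over $C$, by listing the order relations among the coordinates and the elements of $C$.
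\item The structure $(\Q,<)$ is o-minimal, since it has quantifier elimination \cite[Section~3.1]{M02}.
\end{itemize}

\subsection{Construction of $(\Q,<,E)$}

Fix an equivalence relation $E$ on $\Q$ whose classes have the following two properties.
\begin{itemize}
\item[(P1)] Every class is finite.
\item[(P2)] For all $n\geq 1$ and all pairwise disjoint intervals $I_1,\dots,I_n$, there is a class $\{y_1,\dots,y_n\}$ with $y_i\in I_i$ for each $i$.
\end{itemize}
To obtain such a relation, enumerate the countably many tuples $(I_1,\dots,I_n)$ of pairwise disjoint intervals with rational endpoints.
For each tuple in turn, choose points $y_i\in I_i$ outside the finite set of points already used, and declare $\{y_1,\dots,y_n\}$ to be a class.
Every point that is never chosen forms a class by itself.

\section{Automorphisms of $(\Q,<,E)$}

\begin{defn}
A \textbf{good map} is an increasing map $p\colon C\to\Q$, where $C$ is a finite union of classes, that sends each class contained in $C$ onto a class.
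\end{defn}

Note that the inverse of a good map is good.

\begin{lem}[Perturbation]\label{lem:perturb}
Let $p$ be a good map, let $f$ be an increasing map with finite domain that extends $p$, and let $\varepsilon>0$.
Then $p$ extends to a good map $q$ such that $\dom f\subseteq\dom q$ and $|q(x)-f(x)|<\varepsilon$ for all $x\in\dom f$.
\end{lem}

\begin{proof}
By (P1), after extending $f$ we may assume that $D:=\dom f$ is a finite union of classes.
Choose pairwise disjoint intervals $I_x\ni f(x)$, for $x\in D$, each of length less than $\varepsilon$.
Let $q$ agree with $p$ on $\dom p$.
For each class $K\subseteq D\setminus\dom p$, use (P2) to find a class $\{y_x:x\in K\}$ with $y_x\in I_x$, and set $q(x):=y_x$.

Then $q$ sends classes onto classes, and both $q(x)$ and $f(x)$ lie in $I_x$ for every $x\in D$.
In particular, $|q(x)-f(x)|<\varepsilon$.
Since $f$ is increasing and the intervals are disjoint, $q$ is increasing as well.
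\end{proof}

\begin{lem}\label{lem:extend}
Every good map extends to an automorphism of $(\Q,<,E)$.
\end{lem}

\begin{proof}
Let $p$ be good and let $x\in\Q$.
Extend $p$ to an increasing map $f$ on $\dom p\cup\{x\}$.
By Lemma~\ref{lem:perturb}, $p$ has a good extension with $x$ in its domain.
Applying this to $p^{-1}$, we see that $p$ also has a good extension with $x$ in its range.
Alternating these two steps along an enumeration of $\Q$ produces a chain of good maps.
Its union is an increasing bijection of $\Q$ that sends every class onto a class, and so is an automorphism.
\end{proof}

\section{Open Core}

\subsection{O-minimality of the open core of $(\Q,<,E)$}

\begin{prop}\label{prop:open}
If $U\subseteq\Q^n$ is open and definable in $(\Q,<,E)$, then $U$ is definable in $(\Q,<)$.
\end{prop}

\begin{proof}
Let $C$ be the union of the classes of the parameters in a definition of $U$.
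This set is finite by (P1), so it suffices to show that $U$ is a union of order cells over $C$.

Suppose that $\bar a$ and $\bar b$ lie in the same order cell over $C$, and that $\bar b\in U$.
The identity on $C$ is a good map, and it extends to a finite increasing map $f$ with $f(\bar a)=\bar b$.
Since $U$ is open, Lemma~\ref{lem:perturb}, with $\varepsilon$ small enough, gives a good map $q$ that fixes $C$ pointwise and satisfies $q(\bar a)\in U$.
By Lemma~\ref{lem:extend}, $q$ extends to an automorphism.
This automorphism fixes the parameters defining $U$, so $q(\bar a)\in U$ implies $\bar a\in U$.
\end{proof}

\begin{thm}\label{thm:core}
The open core of $(\Q,<,E)$ is interdefinable with $(\Q,<)$, and is therefore o-minimal.
\end{thm}

\begin{proof}
Each predicate of the open core is definable in $(\Q,<)$ by Proposition~\ref{prop:open}, and the open set $\{(x,y):x<y\}$ is one of these predicates.
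\end{proof}

\subsection{Main Result}

\begin{proof}[Proof of Theorem~\ref{Main}]
In view of Theorem~\ref{thm:core}, it remains to find the elementary extension.
By (P2), $E$ has classes of arbitrarily large size.
By compactness, some $\calR=(R,<,E)\succcurlyeq(\Q,<,E)$ has an infinite class $K$.
By (P1), the sentence
\[
\forall x\,\forall y\,\exists u\,\exists v\,
\Bigl(u<y<v\ \wedge\ \forall z\,\bigl((u<z<v\wedge E(x,z))\rightarrow z=y\bigr)\Bigr)
\]
holds in $(\Q,<,E)$, and hence in $\calR$.
It says that every class is closed and discrete.
Thus $R\setminus K$ is a definable open set, and so $K$ is definable in $\calR^{\circ}$.
Being infinite and discrete, $K$ is not a finite union of points and intervals.
Therefore $\calR^{\circ}$ is not o-minimal.
\end{proof}

\begin{rmk}[A natural instance]
The real algebraic numbers are order-isomorphic to $\Q$, and on them the relation of having the same minimal polynomial over $\Q$ satisfies (P1) and (P2).
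Property (P1) is clear.
For (P2), take $P\in\Z[X]$ of degree $n$ with a rational root in each $I_i$.
Then $P$ changes sign in each $I_i$, and so does $\ell P+1$ for every sufficiently large prime $\ell$.
If moreover $\ell$ does not divide the leading coefficient of $P$, then $\ell P+1$ is irreducible over $\Q$, by Eisenstein's criterion applied to its reciprocal polynomial.
Its $n$ roots, one in each $I_i$, form the required class.
\end{rmk}

\begin{rmk}[The original example]
The structure in \cite{BE26} is $(\Q,<,0,A)$, where $A(x,y)$ holds if and only if $x<0$ and $y\in\rho(x)$.
Here $\rho$ maps $\Q_{<0}$ onto the set of finite subsets of $\Q_{>0}$, taking each value on a dense subset of $\Q_{<0}$.
The proof of Proposition~\ref{prop:open} adapts as follows.

Enlarge the parameters of $U$ to a finite set $C\ni 0$ with $\rho(c)\subseteq C$ for all negative $c\in C$.
(Some enlargement is unavoidable, since the open set $\Q\setminus\rho(c)$ is definable from $c$.)
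Given $\bar a$ and $\bar b\in U$ in the same order cell over $C$, take an automorphism $g$ of $(\Q,<)$ that fixes $C$ pointwise and sends $\bar a$ to $\bar b$.
Consider the condition
\[
\rho(h(x))=g[\rho(x)].\tag{$*$}
\]
It holds if we set $h(c):=c$ for negative $c\in C$.
For each negative coordinate $x\notin C$ of $\bar a$, choose $h(x)<0$ satisfying $(*)$ and close to $g(x)$.
If these choices are close enough, then $h$ is increasing, and $h\cup g|_{\Q_{\geq0}}$ sends $\bar a$ into $U$.
Both $\rho$ and $x\mapsto g[\rho(x)]$ take every finite subset of $\Q_{>0}$ as a value on a dense set.
Going back and forth one point at a time, we may therefore extend $h$ to an increasing bijection of $\Q_{<0}$ satisfying $(*)$ everywhere.
Now $h\cup g|_{\Q_{\geq0}}$ is an automorphism of $(\Q,<,0,A)$ fixing $C$ pointwise, so $\bar a\in U$.
\end{rmk}

\end{document}
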